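\documentclass[10pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\ep}{\epsilon}
\newcommand{\ga}{\gamma}
\newcommand{\Nn}[1]{\|#1\|_{N^{1,p}(X)}}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\numberwithin{equation}{section}

\title[A short proof of the density of continuous functions]{A short proof of the
density of continuous functions in Sobolev spaces, with applications to capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eriksson-Bique and Poggi-Corradini proved that, on a locally complete and separable
metric measure space, continuous functions are dense in $N^{1,p}(X)$ for
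$1\le p<\infty$, Newtonian functions are quasicontinuous, the Sobolev capacity is
outer regular, and condenser capacity can be computed with locally Lipschitz
functions. We give a short, self-contained proof of all of these results from one
increasing sequence of approximations. The Whitney-type extension at the heart of
the original argument is replaced by a one-line formula and Dini's theorem. The
proof also removes the assumption that the plates of the condenser lie at positive
distance.
\end{abstract}

\maketitle

\section{Introduction}

Approximation by continuous or Lipschitz functions is a basic tool for variational
problems on a metric measure space $(X,d,\mu)$. The classical results of this kind
assume a doubling measure and a Poincar\'e inequality \cite{che99,sha00,HKST}.
Eriksson-Bique and Poggi-Corradini \cite{EBPC} showed that, for several fundamental
questions, local completeness is enough. Later works such as \cite{AILP,BBM} quote
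their theorems, and we know of no other proof in this generality. Here we give a
much shorter one, which uses only textbook real analysis.

The following assumptions are in force throughout. The metric space $X$ is separable
and \emph{locally complete}, meaning that each point has a complete neighborhood.
The Borel measure $\mu$ is positive and finite on balls, and $1\le p<\infty$.

A Borel function $g:X\to[0,\infty]$ is an \emph{upper gradient} of
$f:X\to[-\infty,\infty]$ if
\begin{equation}\label{eq:ug}
|f(\ga(1))-f(\ga(0))|\le\int_\ga g\,ds
\end{equation}
for each non-constant rectifiable curve $\ga:[0,1]\to X$. The left side is read as
$\infty$ if $f$ is infinite at an endpoint. For disjoint closed sets $E,F\subset X$,
the \emph{condenser capacity} is
\[
\Cp_p(E,F):=\inf\int_X g^p\,d\mu,
\]
where $g$ ranges over the upper gradients of all functions $f$ with $f|_E=0$ and
$f|_F=1$. We write $\Cp_p^{\rm cont}$, $\Cp_p^{\lip}$ and $\Cp_p^{(\lip,\lip)}$ for
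the same infimum when, respectively, $f$ is continuous, $f$ is locally Lipschitz, and
both $f$ and $g$ are locally Lipschitz. The first theorem says that these
restrictions cost nothing.

\begin{theorem}\label{thm:capacity}
If $E,F\subset X$ are disjoint closed sets, then
\[
\Cp_p(E,F)=\Cp_p^{\rm cont}(E,F)=\Cp_p^{\lip}(E,F)=\Cp_p^{(\lip,\lip)}(E,F).
\]
\end{theorem}

The question goes back to Heinonen and Koskela \cite[Remark 2.13]{HK}. Keith
\cite[Proposition 7]{keith} treated proper geodesic spaces, and \cite{EBPC} proves
Theorem \ref{thm:capacity} under the additional assumption $d(E,F)>0$.

The Newtonian space $N^{1,p}(X)$ of \cite{sha00} consists of the everywhere defined
functions $f\in L^p(X)$ that have an upper gradient in $L^p(X)$. Its seminorm and the
associated \emph{Sobolev capacity} are
\[
\Nn{f}^p:=\|f\|_{L^p(X)}^p+\inf_g\|g\|_{L^p(X)}^p,
\qquad
\Cp_p(A):=\inf\{\Nn{f}^p: f|_A\ge1\},
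\]
where $g$ ranges over the upper gradients of $f$. We call $f$ \emph{quasicontinuous}
if there are open sets $O$ of arbitrarily small capacity for which $f|_{X\setminus O}$
is real-valued and continuous.

\begin{theorem}[\cite{EBPC}]\label{thm:density}
The set $C(X)\cap N^{1,p}(X)$ is dense in $N^{1,p}(X)$, and each $f\in N^{1,p}(X)$ is
quasicontinuous.
\end{theorem}

\begin{theorem}[\cite{EBPC}]\label{thm:outer}
For each $A\subset X$ we have
$\Cp_p(A)=\inf\{\Cp_p(O): O\supset A \text{ is open}\}$.
\end{theorem}

In \cite{EBPC}, Theorem \ref{thm:outer} is further used to show that $\Cp_p$ is a
Choquet capacity when $p>1$. We have nothing to add to that deduction.

We now explain what is new in the proof and what is borrowed. As in \cite{EBPC},
density is reduced to an extension problem. Given a large compact set $K$ on which
$f$ is continuous, one seeks a continuous function that equals $f$ on $K$ and has a
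controlled upper gradient. This is the longest step of \cite{EBPC}. There the
extension is built from discrete paths whose mesh and weight depend on the distance
to $K$, and its continuity is checked by a case analysis. Our main observation is that
this construction can be skipped. If $u_1\le u_2\le\cdots$ are continuous, share an
upper gradient, and converge to $f$ on $K$, then
\begin{equation}\label{eq:formula}
v:=\inf_n\Big(u_n+\max_K(f-u_n)\Big)
\end{equation}
is already such an extension. A related result, which we do not use, is
Matou\v{s}kov\'a's extension theorem for continuous functions that are Lipschitz with
respect to a lower semicontinuous metric \cite{mat}; see \cite{PT} for its role in
Sobolev theory.

The functions $u_n$ come from Proposition \ref{prop:sequence}, a variant of
Eriksson-Bique's approximation scheme \cite{EB}. The infimum over curves and the
compactness argument in its proof are classical; see \cite[Proposition 2.17]{HK} and
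\cite[Lemmas 5.2 and 5.18]{che99}. The idea of doing without properness by penalizing
the distance to large compact sets is taken from \cite{EB,EBPC}. We need no discrete
paths, because we let the curves run through an ambient Banach space. Such an
embedding is used in \cite{EB,EBPC} to take limits of discrete paths, and in
\cite{LP} for a different proof of density in energy.

The same sequence gives the other results. Its supremum is lower semicontinuous and
dominates $f$ at \emph{every} point of the complete set on which we work. This yields
Theorem \ref{thm:outer} directly, with no separate argument for sets of capacity zero.
Lower semicontinuous test functions were used for such sets in \cite{BBS,EBPC}, and
outer regularity on proper spaces is proved without any density assumption in
\cite[Theorem 1.5]{BBM}. For Theorem \ref{thm:capacity} we localize to balls that meet
at most one of the two plates. This is why the condition $d(E,F)>0$ disappears.

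Section \ref{sec:prelim} collects elementary facts. Section \ref{sec:complete}
contains the two main constructions, on complete subsets of $X$. They are patched
together in Section \ref{sec:local}, which proves density. Section \ref{sec:capacity}
treats outer regularity, quasicontinuity and condensers.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Measures and upper gradients}

Measurability refers to the completion of $\mu$. We use three standard facts; see
\cite[Section 7.1]{bog} and \cite[Sections 3.3 and 4.2]{HKST}.
\begin{itemize}
\item \emph{Outer regularity of $\mu$.} The measure of a measurable set is the infimum
of the measures of the open sets containing it.
\item \emph{Lusin's theorem, with inner regularity.} If $Z\subset X$ is bounded and
complete and $f:Z\to\R$ is measurable, then there are compact sets $K\subset Z$ with
$f|_K$ continuous and $\mu(Z\setminus K)$ arbitrarily small.
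\item \emph{The Vitali--Carath\'eodory theorem.} A non-negative $g\in L^p(X)$ has lower
semicontinuous majorants arbitrarily close to it in $L^p(X)$.
\end{itemize}

The following rules are immediate from \eqref{eq:ug}. A sum of upper gradients is an
upper gradient of the sum. An upper gradient of $f$ is also one for $|f|$ and for the
truncations of $f$. A common upper gradient of real-valued functions $h_n$ is also one
for their supremum, infimum or pointwise limit, provided this is real-valued. By
Minkowski's inequality it follows that
\begin{equation}\label{eq:subadd}
\Nn{h}\le\sum_n\Nn{h_n}
\qquad\text{if $h=\sum_n h_n$ or $h=\sup_n h_n$ pointwise, and $h$ is real-valued.}
\end{equation}

For a locally Lipschitz function $u$, let $\lip_a u(x)$ be the infimum over $r>0$ of the
Lipschitz constant of $u|_{B(x,r)}$. The function $\lip_a u$ is locally bounded and upper
semicontinuous. It is an upper gradient of $u$, because
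$|(u\circ\ga)'|\le(\lip_a u)\circ\ga$ almost everywhere when $\ga$ is parametrized by arc
length. It is subadditive in $u$, and $\lip_a(uw)\le|u|\lip_a w+|w|\lip_a u$.

We need only the simplest form of the locality of upper gradients.

\begin{lemma}\label{lem:locality}
Let $\rho$ be an upper gradient of $h$, and suppose that $h$ vanishes outside an open set
$W$. Then $\rho\ones_W$ is an upper gradient of $h$. In particular, if $h$ is measurable,
then $\Nn{h}^p\le\int_W(|h|^p+\rho^p)\,d\mu$.
\end{lemma}

\begin{proof}
Let $\ga:[0,\ell]\to X$ be parametrized by arc length. If $\ga$ stays in $W$, there is
nothing to prove. Otherwise let $a\le b$ be the first and last times at which $\ga$ is in
$X\setminus W$. Since $h(\ga(a))=h(\ga(b))=0$,
\[
|h(\ga(0))|+|h(\ga(\ell))|\le\int_0^a\rho(\ga(t))\,dt+\int_b^\ell\rho(\ga(t))\,dt
\le\int_\ga\rho\ones_W\,ds. \qedhere
\]
\end{proof}

\subsection{Partitions of unity}

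\begin{lemma}\label{lem:partition}
Let $\mathcal Z$ be a family of closed balls of positive radius such that each point of
$X$ is the center of one of them. Then there are balls $Z_1,Z_2,\ldots\in\mathcal Z$ whose
interiors cover $X$, and Lipschitz functions $\psi_j:X\to[0,1]$ vanishing outside $Z_j$,
such that $\sum_j\psi_j=1$ and the sum is locally finite.
\end{lemma}

\begin{proof}
By separability, choose $Z_j=\overline B(x_j,2r_j)\in\mathcal Z$ so that the open balls
$B_j=B(x_j,r_j)$ cover $X$. Take Lipschitz functions $\phi_j:X\to[0,1]$ equal to $1$ on
$B_j$ and to $0$ outside $Z_j$, and put $\psi_j=\phi_j\prod_{i<j}(1-\phi_i)$. On $B_k$ we
have $\psi_j=0$ for $j>k$, and $\sum_{j\le k}\psi_j=1-\prod_{i\le k}(1-\phi_i)=1$.
\end{proof}

We write $L_j$ for the Lipschitz constant of $\psi_j$. By local completeness, the balls
$Z_j$ can be taken complete.

\section{Approximation on complete subsets}\label{sec:complete}

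In this section we fix a bounded complete set $Z\subset X$ with $\mu(Z)>0$, a number
$\ep>0$, and a function $f:X\to[0,1]$ with an upper gradient $g\in L^p(X)$. We do not
assume that $f$ is measurable.

\subsection{An increasing sequence of locally Lipschitz functions}

\begin{proposition}\label{prop:sequence}
Let $C\subset Z$ be a closed set such that $f|_C$ is continuous. Then there are a Borel
function $G\ge g$ on $X$ with $\|G-g\|_{L^p(Z)}\le\ep$, and locally Lipschitz functions
$u_1\le u_2\le\cdots$ from $X$ to $[0,1]$, such that
\begin{enumerate}
\item $\lip_a u_n\le G$ on $X$, so that $G$ is an upper gradient of each $u_n$;
\item $u_n\le f$ on $C$;
\item $\sup_n u_n\ge f$ on $Z$.
\end{enumerate}
In particular, $u_n\nearrow f$ on $C$.
\end{proposition}

\begin{proof}
Embed $X$ isometrically in the Banach space $Y=\ell^\infty$. Being complete, $Z$ and $C$
are closed in $Y$.

\smallskip
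\noindent\textbf{The weights.}
Choose a lower semicontinuous $\tilde g\ge g$ and a number $\eta>0$ with
$\|\tilde g+\eta-g\|_{L^p(Z)}\le\ep/2$. Choose non-empty compact sets
$T_1\subset T_2\subset\cdots\subset Z$ with
$\diam(Z)\sum_i\mu(Z\setminus T_i)^{1/p}\le\ep/2$. Define
\[
G:=\tilde g+\eta+\sum_{i=1}^\infty d(\cdot,T_i)\quad\text{on }Z,
\qquad G:=\infty\quad\text{on }Y\setminus Z.
\]
Then $\|G-g\|_{L^p(Z)}\le\ep$, and $G$ is lower semicontinuous on $Y$ and not identically
infinite. Hence the functions
\[
g_n(x):=\inf_{y\in Y}\big(G(y)+n\,d(x,y)\big),\qquad x\in Y,
\]
are finite and increase to $G$. Moreover, $g_n$ is the largest $n$-Lipschitz function
below $G$. Since $G\ge\eta$ and $G\ge i\,d(\cdot,T_i)$, it follows that
\begin{equation}\label{eq:lower}
g_n\ge\eta
\qquad\text{and}\qquad
g_n\ge i\,d(\cdot,T_i)\quad\text{for } i\le n.
\end{equation}

\smallskip
\noindent\textbf{The functions.}
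For $x\in X$, put
\[
u_n(x):=\min\Big\{1,\ \inf_\ga\Big(f(\ga(1))+\int_\ga g_n\,ds\Big)\Big\},
\]
where $\ga:[0,1]\to Y$ ranges over the rectifiable curves \emph{in $Y$} with $\ga(0)=x$
and $\ga(1)\in C$, and $\inf\emptyset=\infty$. The sequence is increasing. Constant curves
are allowed, which gives (2). Attaching the line segment $[x,y]\subset Y$ to a competitor
gives
\[
|u_n(x)-u_n(y)|\le d(x,y)\max_{[x,y]}g_n.
\]
As $g_n$ is continuous, $u_n$ is locally Lipschitz and $\lip_a u_n\le g_n\le G$. This is (1).

\smallskip
\noindent\textbf{Proof of (3).}
Fix $x\in Z$ and let $a=\sup_n u_n(x)$. We may assume that $a<1$. Choose curves
$\ga_n:[0,1]\to Y$ from $x$ to $C$, with constant speed $\ell_n$, such that
\begin{equation}\label{eq:curves}
f(\ga_n(1))+\int_{\ga_n}g_n\,ds\le a+\frac1n\le2.
\end{equation}
By \eqref{eq:lower}, $\ell_n\le2/\eta$. Let $i\le n$. The distance from $\ga_n$ to
$T_i\cup\{x\}$ starts at $0$ and is a $1$-Lipschitz function of arc length. If it reaches
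the value $r$, then \eqref{eq:lower} and \eqref{eq:curves} give
$2\ge i\int_0^r t\,dt=ir^2/2$. Therefore
\begin{equation}\label{eq:tight}
d\big(\ga_n(t),T_i\cup\{x\}\big)\le2/\sqrt i
\qquad\text{for all $n\ge i$ and $t\in[0,1]$.}
\end{equation}
The set $T_i\cup\{x\}$ and the images of $\ga_1,\dots,\ga_{i}$ are compact, and $i$ is
arbitrary. So the union of the images of all the $\ga_n$ is totally bounded. By the
Arzel\`a--Ascoli theorem we may pass to a subsequence along which $\ell_n\to\ell$ and
$\ga_n\to\ga$ uniformly. The curve $\ga$ is $\ell$-Lipschitz, joins $x$ to $C$, and lies in
$Z$ by \eqref{eq:tight}. For each fixed $m$, taking limits along the subsequence,
\[
\int_\ga g_m\,ds\le\ell\int_0^1g_m(\ga(t))\,dt
=\lim_n\int_{\ga_n}g_m\,ds
\le\liminf_n\int_{\ga_n}g_n\,ds\le a-f(\ga(1)).
\]
The last step uses \eqref{eq:curves} and the continuity of $f|_C$. Let $m\to\infty$. Since
$\ga$ is a curve in $X$ and $g\le G$, monotone convergence and \eqref{eq:ug} give
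\[
f(x)\le f(\ga(1))+\int_\ga G\,ds\le a. \qedhere
\]
\end{proof}

\subsection{Continuous and semicontinuous extensions}

\begin{proposition}\label{prop:extension}
Let $K\subset Z$ be a non-empty compact set such that $f|_K$ is continuous. Then there are a
Borel function $G\ge g$ with $\|G-g\|_{L^p(Z)}\le\ep$, and functions $u,v:X\to[0,1]$ with
upper gradient $G$ and $u|_K=v|_K=f|_K$, such that
\begin{enumerate}
\item $u$ is lower semicontinuous and $u\ge f$ on $Z$;
\item $v$ is continuous.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Proposition \ref{prop:sequence} with $C=K$. The function $u:=\sup_n u_n$ has the
required properties.

By Dini's theorem, the non-negative numbers $\delta_n:=\max_K(f-u_n)$ tend to $0$. As in
\eqref{eq:formula}, put $v:=\inf_n(u_n+\delta_n)$. Then $0\le v\le1$, and $G$ is an upper
gradient of $v$. On $K$ we have $f\le u_n+\delta_n\le f+\delta_n$, so $v=f$ there. Finally,
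consider the continuous functions $v_N:=\min_{n\le N}(u_n+\delta_n)$. For $n>N$ we have
$u_n+\delta_n\ge u_N\ge v_N-\delta_N$. Hence
\[
v_N-\delta_N\le v\le v_N\qquad\text{on all of }X,
\]
and $v$ is a uniform limit of continuous functions.
\end{proof}

\section{Localization and density of continuous functions}\label{sec:local}

\begin{proposition}\label{prop:global}
Let $f\in N^{1,p}(X)$ with $0\le f\le1$, and let $\ep>0$. Then there are a lower
semicontinuous $u\ge f$ and a continuous $v$, both with values in $[0,1]$, such that
$\Nn{f-u}\le\ep$ and $\Nn{f-v}\le\ep$.
\end{proposition}

\begin{proof}
Let $g\in L^p(X)$ be an upper gradient of $f$. Take $Z_j,\psi_j,L_j$ from Lemma
\ref{lem:partition} with each $Z_j$ complete, and put $\ep_j=2^{-j-1}\ep$. By Lusin's
theorem and the absolute continuity of the integral, there are non-empty compact sets
$K_j\subset Z_j$ such that $f|_{K_j}$ is continuous and
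\[
\|1+2g+L_j\|_{L^p(Z_j\setminus K_j)}\le\ep_j.
\]
Let $G_j,u_j,v_j$ be given by Proposition \ref{prop:extension} for $Z_j$, $K_j$ and
$\ep_j$. Set
\[
u:=\sum_j\psi_ju_j,\qquad v:=\sum_j\psi_jv_j.
\]
The sums are locally finite, so $u$ is lower semicontinuous and $v$ is continuous. Also
$u\ge f$, because $u_j\ge f$ wherever $\psi_j>0$.

Let $h_j=\psi_j(f-v_j)$. Since $|f-v_j|\le1$ and $0\le\psi_j\le1$, we have $|h_j|\le1$, and
$g+G_j+L_j$ is an upper gradient of $h_j$. Further, $h_j$ vanishes outside the open set
$\{\psi_j>0\}\setminus K_j\subset Z_j\setminus K_j$. By Lemma \ref{lem:locality},
\[
\Nn{h_j}\le\|1+g+G_j+L_j\|_{L^p(Z_j\setminus K_j)}
\le\ep_j+\|G_j-g\|_{L^p(Z_j)}\le2\ep_j.
\]
As $f-v=\sum_jh_j$, inequality \eqref{eq:subadd} gives $\Nn{f-v}\le\ep$. The same estimate
applies with $u_j$ in place of $v_j$.
\end{proof}

\begin{proof}[Proof of density in Theorem \ref{thm:density}]
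Let $f\in N^{1,p}(X)$ have an upper gradient $g\in L^p(X)$, and let
$f_M=\max\{-M,\min\{f,M\}\}$. Choose open sets $W_M\supset\{|f|>M\}$ with $\mu(W_M)\to0$ as
$M\to\infty$. The function $f-f_M$ has upper gradient $g$ and vanishes outside $W_M$. By
Lemma \ref{lem:locality},
\[
\Nn{f-f_M}^p\le\int_{W_M}(|f|^p+g^p)\,d\mu\to0.
\]
Now apply Proposition \ref{prop:global} to the positive and negative parts of $f_M/M$.
\end{proof}

\section{Sobolev and condenser capacities}\label{sec:capacity}

\subsection{Outer regularity and quasicontinuity}

\begin{proof}[Proof of Theorem \ref{thm:outer}]
Capacity is monotone, so only one inequality needs proof, and we may assume that
$\Cp_p(A)<\infty$. Let $f\in N^{1,p}(X)$ satisfy $f|_A\ge1$. Truncation does not increase the
norm, so we may assume that $0\le f\le1$. Given $\ep\in(0,1)$, take $u$ from Proposition
\ref{prop:global}. The set $O=\{u>1-\ep\}$ is open and contains $A$. Testing with
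$u/(1-\ep)$ gives
\[
\Cp_p(O)\le(1-\ep)^{-p}\big(\Nn{f}+\ep\big)^p.
\]
Let $\ep\to0$ and take the infimum over $f$.
\end{proof}

\begin{proof}[Proof of quasicontinuity in Theorem \ref{thm:density}]
Let $f\in N^{1,p}(X)$ and $\ep>0$. For $k\ge1$, choose $v_k\in C(X)$ with
$\Nn{f-v_k}\le4^{-k}\ep$, and put
\[
w:=\sup_k\,\min\{1,2^k|f-v_k|\}.
\]
By \eqref{eq:subadd}, $\Nn{w}\le\ep$. By Theorem \ref{thm:outer}, the set $\{w=1\}$ lies in an
open set $O$ with $\Cp_p(O)<2\ep^p$. On $X\setminus O$ we have $|f-v_k|<2^{-k}$ for all $k$.
Thus $f|_{X\setminus O}$ is real-valued and continuous.
\end{proof}

\subsection{Equality of the condenser capacities}

\begin{proof}[Proof of Theorem \ref{thm:capacity}]
Each of the four capacities is at most the next, so it suffices to show that
$\Cp_p^{(\lip,\lip)}(E,F)\le\Cp_p(E,F)$. We may assume that the right side is finite. Let $f$
satisfy $f|_E=0$ and $f|_F=1$, and let $g\in L^p(X)$ be an upper gradient of $f$. By
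truncation, we may assume that $0\le f\le1$. Fix $\ep>0$. Since $E$ and $F$ are closed and
disjoint, we can take $Z_j,\psi_j,L_j$ from Lemma \ref{lem:partition} so that each $Z_j$ is
complete and misses at least one of $E$ and $F$.

\smallskip
\noindent\textbf{1. Reduction to a Borel function.}
The definition of $\Cp_p(E,F)$ does not require $f$ to be measurable, so we first arrange
this. Let $X_k=Z_1\cup\dots\cup Z_k$. Apply Proposition \ref{prop:sequence} with $Z=X_k$,
$C=E\cap X_k$ and $2^{-k}\ep$ in place of $\ep$. Denote the resulting weight by $\rho_k$, and
put $f_k=\sup_nu_n$. Then $f_k$ is Borel, has upper gradient $\rho_k$, and equals $f$ on
$(E\cup F)\cap X_k$. Every curve lies in $X_k$ for all large $k$. Hence the Borel function
$f'=\limsup_kf_k$ has upper gradient $g'=\sup_k\rho_k\ones_{X_k}$. Moreover, $f'=f$ on
$E\cup F$, and
\[
\|g'-g\|_{L^p(X)}\le\sum_k\|\rho_k-g\|_{L^p(X_k)}\le\ep.
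\]

\smallskip
\noindent\textbf{2. A locally Lipschitz function.}
We claim that for each $j$ there are a Borel function $G_j\ge g'$ and a locally Lipschitz
function $w_j$ on $X$ such that $\lip_aw_j\le G_j$, $w_j=f'$ on $(E\cup F)\cap Z_j$, and
\begin{equation}\label{eq:wj}
\|G_j-g'\|_{L^p(Z_j)}+L_j\|w_j-f'\|_{L^p(Z_j)}\le2^{-j}\ep.
\end{equation}
The claim is symmetric under exchanging $E$ with $F$ and $f'$ with $1-f'$. So assume that
$Z_j\cap F=\emptyset$. Choose a compact set $K\subset Z_j$ such that $f'|_K$ is continuous and
$L_j\,\mu(Z_j\setminus K)^{1/p}<2^{-j-1}\ep$. The restriction of $f'$ to
$C=K\cup(E\cap Z_j)$ is continuous, since it is continuous on each of these two closed sets.
Apply Proposition \ref{prop:sequence} to $f'$, $g'$, $Z_j$, $C$ and $2^{-j-1}\ep$. Every $u_n$
vanishes on $E\cap Z_j$, and $u_n\to f'$ on $K$. By bounded convergence,
\[
\limsup_n\|u_n-f'\|_{L^p(Z_j)}\le\mu(Z_j\setminus K)^{1/p}.
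\]
The claim follows with $G_j=G$ and $w_j=u_n$ for a large $n$.

The function $U:=\sum_j\psi_jw_j$ is locally Lipschitz, with $U|_E=0$ and $U|_F=1$. Fix a point
$x$ with $g'(x)<\infty$. Near $x$, the sum $U-f'(x)=\sum_j\psi_j\,(w_j-f'(x))$ has finitely
many non-zero terms, and the terms with $x\notin Z_j$ vanish. The product rule for $\lip_a$
gives
\begin{align*}
\lip_aU(x)&\le\sum_{j:\,x\in Z_j}\big(\psi_j(x)G_j(x)+L_j|w_j(x)-f'(x)|\big)\\
&\le g'(x)+\sum_j\ones_{Z_j}(x)\big(G_j(x)-g'(x)+L_j|w_j(x)-f'(x)|\big).
\end{align*}
By \eqref{eq:wj}, the upper gradient $h:=\lip_aU$ of $U$ satisfies
$\|h\|_{L^p(X)}\le\|g\|_{L^p(X)}+2\ep$.

\smallskip
\noindent\textbf{3. A locally Lipschitz upper gradient.}
Since $h$ is locally bounded, Lemma \ref{lem:partition} gives a second partition of unity
$(\psi_j')$, with balls $Z_j'$ on each of which $h$ is bounded. Since $h$ is upper
semicontinuous, the Lipschitz functions
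\[
x\mapsto\sup_{y\in Z_j'}\big(h(y)-n\,d(x,y)\big)
\]
decrease to $h$ on $Z_j'$ as $n\to\infty$. By bounded convergence, one of them, say $h_j$,
satisfies $\|h_j-h\|_{L^p(Z_j')}\le2^{-j}\ep$. The function $H:=\sum_j\psi_j'h_j$ is locally
Lipschitz. It is an upper gradient of $U$ because $H\ge h$, and $\|H-h\|_{L^p(X)}\le\ep$.
Consequently,
\[
\Cp_p^{(\lip,\lip)}(E,F)\le\|H\|_{L^p(X)}^p\le\big(\|g\|_{L^p(X)}+3\ep\big)^p.
\]
Letting $\ep\to0$ and taking the infimum over $f$ and $g$ completes the proof.
\end{proof}

\end{document}
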